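\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}

\title{The level-set flow of a random sponge vanishes instantly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Lauer proved that level-set flow instantly removes the oscillations of the topologist's sine curve. From dimension three on, arbitrarily fine structure can persist forever, as it does in a periodic minimal surface. We prove that this is exceptional in every dimension. Let $f$ be a smooth stationary Gaussian field whose law has the symmetries of the cube. Almost surely the level-set flow of $\{f\geq a\}$ leaves every bounded set if $a>0$, and fills space if $a<0$. Thus the phase of smaller volume always disappears, even when it percolates, and in the limit of fine structure it does so instantly. This is the analogue for mean curvature flow of the conjecture that zero-temperature Ising dynamics has threshold $1/2$. The main step is a deterministic vanishing criterion that requires no smallness of area.
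\end{abstract}

\section{Introduction}

Level-set flow, introduced by Chen-Giga-Goto~\cite{CGG} and Evans-Spruck~\cite{ES}, assigns an evolution by mean curvature $K_t$ to every closed set $K\subset\R^d$. One can therefore ask what it does to a set that oscillates on very small scales. In the plane such oscillations do not last. Lauer~\cite{L} proved that a locally-connected continuum has smooth boundary at positive times, and Lam and Lauer~\cite{LL} proved the same for the topologist's sine curve. Their arguments use two facts that are special to curves: intersection numbers do not increase, and enclosed area decreases at a fixed rate.

In $\R^3$ fine structure can survive. A triply periodic minimal surface can be given an arbitrarily small period, and it does not move at all. The smoothing theorems of Ecker and Huisken~\cite{EH1,EH2}, Clutterbuck~\cite{Cl} and Hershkovits~\cite{Hersh} avoid this by assuming a single sheet, either a graph or a Reifenberg flat set. They say nothing about a sponge, in which two connected phases interpenetrate on a small scale. We ask whether the survival of a sponge is typical or exceptional, and answer the question for the standard random model.

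\begin{defn}[Gaussian sponge]
Let $d\geq2$ and let $W$ be white noise on $\R^d$. Let $q\neq0$ be a Schwartz function with cubic symmetry, that is, invariant under permutations and sign changes of the coordinates. Put
$$f=q*W,\qquad K^a=\{f\geq a\}.$$
\end{defn}

The choice $q=e^{-|x|^2}$ gives, up to scaling, the Bargmann-Fock field. The volume fraction of $K^a$ is less than $1/2$ exactly when $a>0$. Write $B_r$ for the open ball of radius $r$ about the origin. Our main result is the following:

\begin{theorem}\label{main}
Let $a>0$. There are $c,C>0$, depending on $d$, $q$ and $a$, such that
\begin{equation}\label{rate}
\PP\big(K^a_t\cap B_{\sqrt t}\neq\emptyset\big)\leq Ce^{-c\sqrt{\log t}}\qquad\text{for all }t\geq1.
\end{equation}
Almost surely, for every $R>0$ and all sufficiently large $t$,
$$K^a_t\cap B_{R\sqrt t}=\emptyset\qquad\text{and}\qquad B_{R\sqrt t}\subset K^{-a}_t.$$
The threshold is sharp: $\PP(x\in K^0_t)\geq\frac12$ for all $x$ and $t$.
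\end{theorem}

Now shrink the sponge by a factor $\epsilon$. Inside a fixed ball its boundary then has area of order $1/\epsilon$, and parabolic scaling gives:

\begin{corollary}\label{instant}
Let $a>0$ and let $D\subset\R^d$ be compact. Almost surely, the extinction time of the level-set flow of $\epsilon K^a\cap D$ tends to zero as $\epsilon\to0$.
\end{corollary}

Curvature flow from Gaussian data has been a basic model of phase ordering since the work of Ohta, Jasnow and Kawasaki~\cite{OJK}; see~\cite{Bray}. Hairer, L\^e and Rosati~\cite{HLR} derived the flow of the Bargmann-Fock nodal set from the Allen-Cahn equation with random initial data. The lattice counterpart is zero-temperature Glauber dynamics on $\Z^d$ started from independent spins. There the conjecture is that any initial majority takes over. Fontes, Schonmann and Sidoravicius~\cite{FSS} proved this for a large enough majority, and Morris~\cite{Mo} showed that the threshold tends to $1/2$ as $d\to\infty$.

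In the plane Theorem~\ref{main} is to be expected. For the Bargmann-Fock field and $a>0$ the components of $K^a$ are bounded~\cite{RV}, and each shrinks on its own. For $d\geq3$ this reasoning fails, since Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV} proved that $K^a$ has an unbounded component for small $a>0$. We know of no earlier result on the long-time behaviour of the flow in this regime.

We do not determine the coarsening rate at the critical level $a=0$, and we do not expect the rate in~\eqref{rate} to be optimal.

\subsection{Overview}

The clearing-out lemma of Brakke~\cite{Br} makes a set disappear where its area is small. It does not help here, because at the scale $\sqrt t$ the initial area ratios are of order $\sqrt t$. We show instead that a set can survive only by containing long, almost straight arcs in many planar slices.

For a pair of indices $\alpha=\{i,j\}$ let $\Pi_\alpha$ be the plane spanned by $e_i$ and $e_j$. A constant $\sigma=\sigma(d)\in(0,1/d]$ will be fixed in Section~\ref{sec_slices}.

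\begin{defn}[Rough sets]\label{rough}
A \emph{$\rho$-arc} parallel to $\Pi_\alpha$, with centre $y$ and direction $e$, is a curve
$$\{y+se+g(s)e^\perp : |s|\leq7\rho\},$$
where $e,e^\perp$ is an orthonormal basis of $\Pi_\alpha$, and $g$ is $\frac19$-Lipschitz with $g(0)=0$. For a closed set $E$, let $\F_\alpha(E,\rho)$ be the closed set of points $x$ such that $E$ contains a $\rho$-arc in $x+\Pi_\alpha$ with centre within distance $\rho$ of $x$. We call $E$ \emph{$\rho$-rough in $B_R$} if
$$|Q\cap\F_\alpha(E,\rho)|\leq\tfrac12|Q|$$
for every $\alpha$ and every cube $Q=\sigma\rho(z+[0,1]^d)$, $z\in\Z^d$, that meets $B_R$.
\end{defn}

A closed subset of a rough set is rough. The following criterion is deterministic.

\begin{theorem}\label{vanish}
There are $c,C>0$, depending only on $d$, with the following property. Let $u$ solve the level-set equation with bounded $\Lambda$-Lipschitz initial data. Let $b\in\R$, $\rho>0$, $N\geq1$ and $T=N\rho^2$. Suppose that $\{u(\cdot,t)\geq b\}$ is $\rho$-rough in $B_{N\sqrt T}$ for a set of times $t\in[0,T]$ of measure at least $T/2$. Then either $u(\cdot,T)>b$ throughout $B_{\sqrt T}$, or
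$$u(\cdot,T)\leq b+C\Lambda\sqrt T\,e^{-cN}\qquad\text{throughout }B_{\sqrt T}.$$
\end{theorem}

It already shows that the survival of a symmetric periodic surface is exceptional among its parallel surfaces:

\begin{corollary}\label{periodic}
If the initial data is Lipschitz, $\Z^d$-periodic and has cubic symmetry, then $u(\cdot,t)$ converges to a constant, uniformly and exponentially fast. In particular all level sets but one vanish in finite time.
\end{corollary}

To prove Theorem~\ref{main} we check the hypothesis of Theorem~\ref{vanish} with $N$ of order $\log T$. A $\rho$-arc crosses a planar square, together with all small translates of that square. By symmetry and planar topology, the highest level at which a square is crossed has mean at most zero. The comparison principle and hypercontractivity show that its average over the translates is concentrated. Hence arcs at a positive level are rare.

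The probabilistic tools come from Talagrand's inequality~\cite{Tal} and the averaging trick of Benjamini, Kalai and Schramm~\cite{BKS}. Concentration of crossing levels was used in a closely related way for planar Gaussian percolation by Muirhead, Rivera and Vanneuville~\cite{MRV}. Here it is applied to slices of the evolved function, about which little is known beyond its symmetries and its Lipschitz dependence on the data.

\subsection{The proof of Theorem~\ref{vanish}}

The integral of $|\nabla u|^2$ decreases under the flow. It decreases at least at the rate $\int\Xi^2$, where $\Xi$ measures how fast $\nabla u$ changes along the level sets of $u$. This follows from the evolution equation of Ecker and Huisken~\cite{EH1} for the gradient function. For a function of one variable $\Xi=0$, so some hypothesis is needed to obtain decay.

In a slice with no $\rho$-arcs, every level curve must turn within a length comparable to $\rho$, and so $\rho\,\Xi$ controls the gradient in that slice. An integration by parts passes this control from half of the slices to all of them. The result is a Poincar\'e inequality, which gives exponential decay on the time scale $\rho^2$.

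\subsection{Organization of Paper}

Section~\ref{sec_lsf} recalls level-set flow and its smooth approximations. Section~\ref{sec_slices} proves the Poincar\'e inequality, and Section~\ref{sec_vanish} deduces Theorem~\ref{vanish} and Corollary~\ref{periodic}. Section~\ref{sec_rare} shows that arcs are rare, and Section~\ref{sec_proof} proves Theorem~\ref{main} and Corollary~\ref{instant}. In Sections~\ref{sec_lsf}--\ref{sec_vanish} the constants $c,C$ depend only on $d$.

\section{Level-set flow and its approximations}\label{sec_lsf}

The level-set equation is
\begin{equation}\label{lse}
u_t=\Delta u-\frac{D^2u(\nabla u,\nabla u)}{|\nabla u|^2}.
\end{equation}
We use the following standard facts; see~\cite{CGG,ES,G}. Bounded Lipschitz initial data has a unique bounded, uniformly continuous viscosity solution, and solutions obey the comparison principle. Hence the solution operator is a contraction in the supremum norm and does not increase the Lipschitz constant. It commutes with isometries, with parabolic dilations and with $u\mapsto-u$. It also commutes with $u\mapsto\vartheta\circ u$ for continuous nondecreasing $\vartheta$.

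\begin{defn}[Level-set flow]
For a closed set $K$, let $u^K$ be the solution with initial data $-\min\{\dist(\cdot,K),1\}$. The level-set flow of $K$ is $K_t=\{u^K(\cdot,t)=0\}$.
\end{defn}

For compact $K$ this is the maximal weak-set flow~\cite{I}, the definition used in~\cite{LL}. The flow is monotone in $K$, satisfies $(\epsilon K)_t=\epsilon K_{t/\epsilon^2}$, and avoids shrinking spheres.

\begin{lemma}\label{cover}
If $K$ and $K'$ are closed and $K\cup K'=\R^d$, then $K_t\cup K'_t=\R^d$.
\end{lemma}

\begin{proof}
Let $u$ have initial data $u^K(\cdot,0)-u^{K'}(\cdot,0)$. At each point one of these two terms vanishes. So $\min\{u,0\}=u^K$ and $\min\{-u,0\}=u^{K'}$ initially, and hence for all time. Thus $K_t=\{u\geq0\}$ and $K'_t=\{u\leq0\}$.
\end{proof}

The next lemma will let us replace $f$ by a periodic field. Its proof is the usual doubling of variables.

\begin{lemma}\label{local}
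Let $u$ and $w$ be solutions with values in $[-1,1]$. Suppose that $u(\cdot,0)$ is $\Lambda$-Lipschitz and that $w(\cdot,0)\leq u(\cdot,0)$ on $B_R$. Then for every $\delta>0$
$$w(x,t)-u(x,t)\leq\delta+\frac{3(1+|x|)}{R}+Ct\Big(\frac1R+\frac{\Lambda^{4/3}}{\delta R^{2/3}}\Big).$$
\end{lemma}

\begin{proof}
Put $A=\Lambda^4/\delta^3$, $\beta=3/R$ and $\langle x\rangle=\sqrt{1+|x|^2}$. For $\kappa>0$ consider
$$\Psi(x,y,t)=w(x,t)-u(y,t)-A|x-y|^4-\beta\langle x\rangle-\kappa t.$$
At $t=0$ we have $\Psi\leq\delta$. Indeed $\Psi<0$ if $|x|\geq R$, and otherwise $\Psi\leq\Lambda|x-y|-A|x-y|^4\leq\delta$.

If $\Psi>\delta$ somewhere, then $\Psi$ attains its maximum at a point with $t>0$. There put $z=x-y$, $p=4A|z|^2z$ and $p'=p+\beta\nabla\langle x\rangle$. Apply \cite[Theorem 8.3]{CIL} and the viscosity inequalities. We obtain symmetric matrices $X,Y$, and orthogonal projections $P,P'$ onto hyperplanes perpendicular to $p,p'$, such that
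$$\kappa\leq\operatorname{tr}(P'X)-\operatorname{tr}(PY)+d\beta,\qquad X\xi\cdot\xi-Y\zeta\cdot\zeta\leq24A|z|^2|\xi-\zeta|^2\quad\text{for all }\xi,\zeta.$$
Taking $\xi=P'e_k$, $\zeta=Pe_k$ and summing gives $\kappa\leq CA|z|^2|P-P'|^2+d\beta$. If $z\neq0$ then
$$|P-P'|\leq C\min\{1,\beta/|p|\}\leq C(\beta/|p|)^{1/3}.$$
In all cases, therefore, $\kappa\leq C(A^{1/3}\beta^{2/3}+\beta)$. For larger $\kappa$ we conclude that $\Psi\leq\delta$ everywhere, and we set $y=x$.
\end{proof}

\subsection{Approximations}

Following~\cite{ES}, let $u^\epsilon$ solve
$$u^\epsilon_t=\Delta u^\epsilon-\frac{D^2u^\epsilon(\nabla u^\epsilon,\nabla u^\epsilon)}{\epsilon^2+|\nabla u^\epsilon|^2},$$
starting from the mollification of $u(\cdot,0)$ at scale $\epsilon$. Equivalently, the graph of $u^\epsilon/\epsilon$ moves by mean curvature in $\R^{d+1}$. Suppose that $u(\cdot,0)$ is bounded and $\Lambda$-Lipschitz. Then $u^\epsilon$ is smooth, has bounded derivatives on finite time intervals, and satisfies $|\nabla u^\epsilon|\leq\Lambda$ \cite{EH1}. By stability and uniqueness of viscosity solutions, $u^\epsilon\to u$ locally uniformly.

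\section{The gradient of a function with rough superlevel sets}\label{sec_slices}

In this section $u:\R^d\to\R$ is smooth, with $|\nabla u|\leq\Lambda$ and bounded Hessian. Define
$$\Xi=\max\{|D^2u\,\xi| : |\xi|=1,\ \xi\cdot\nabla u=0\}.$$
Fix $\lambda\geq\rho$ and put $\varphi(x)=\exp(-\sqrt{1+|x|^2/\lambda^2})$, so that $|\nabla\varphi|\leq\varphi/\lambda$. Let $\psi:\R\to[0,1]$ be smooth and vanish on $(-\infty,b]$. In integrals $\psi$ stands for $\psi(u)$.

\begin{theorem}\label{poincare}
There is a choice of $\sigma=\sigma(d)$ such that, if $\{u\geq b\}$ is $\rho$-rough in $B_R$, then
$$\int\varphi\psi|\nabla u|^2\leq C\rho^2\int\varphi\psi\,\Xi^2+C\Lambda^2\int_{|x|\geq R}\varphi.$$
\end{theorem}

The proof uses averages over discs in the slices. Fix $\alpha$, let $p$ be the projection of $\nabla u$ onto $\Pi_\alpha$, and write $\F=\F_\alpha(\{u\geq b\},\rho)$. Choose a smooth $\theta\geq0$ on $\Pi_\alpha$, supported in $|y|\leq\rho$, with $\int\theta=1$ and $\theta+\rho|\nabla\theta|\leq C\rho^{-2}$. For functions $g\geq0$ on $\R^d$, set
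$$m(x)=\int_{\Pi_\alpha}\theta(y)\,(\psi|p|^2)(x+y)\,dy,\qquad [g](x)=\rho^{-2}\int_{y\in\Pi_\alpha,\ |y|\leq9\rho}g(x+y)\,dy.$$

\begin{lemma}\label{slice}
With these definitions,
\begin{enumerate}
\item $m\leq C\rho\,[\psi|\nabla u|\Xi]$ on $\R^d\setminus\F$, and
\item $|\nabla m|\leq C[\psi|\nabla u|\Xi]+C\rho^{-1}[\psi|\nabla u|^2]$ on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{poincare}]
The constants below do not depend on $\sigma\leq1/d$. Let $Q$ be a cube of the grid that meets $B_R$. Since $|Q\setminus\F|\geq|Q|/2$, the $L^1$ Poincar\'e inequality on $Q$ and Lemma~\ref{slice} give
$$\int_Qm\leq2\int_{Q\setminus\F}m+C\sigma\rho\int_Q|\nabla m|\leq C\int_Q\Big(\rho\,[\psi|\nabla u|\Xi]+\sigma[\psi|\nabla u|^2]\Big).$$
The remaining cubes lie in $\{|x|\geq R\}$, and on them we use $m\leq\Lambda^2$.

The weight $\varphi$ changes by a bounded factor over distances at most $9\rho$. Hence it is comparable to a constant on each cube, and Fubini's theorem gives $\int\varphi\psi|p|^2\leq C\int\varphi m$ and $\int\varphi[g]\leq C\int\varphi g$. Sum over the cubes, and then over $\alpha$, to obtain
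$$\int\varphi\psi|\nabla u|^2\leq C_1\rho\int\varphi\psi|\nabla u|\Xi+C_1\sigma\int\varphi\psi|\nabla u|^2+C_1\Lambda^2\int_{|x|\geq R}\varphi.$$
Fix $\sigma=\min\{1/d,\,1/(4C_1)\}$. The middle term can be absorbed, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slice}]
(1) Let $x\notin\F$, and let $h>b$ be a regular value of the restriction of $u$ to $x+\Pi_\alpha$. Each component of the level curve $\Gamma_h$ of this restriction has an arclength parametrization $\gamma$ defined on all of $\R$, which is periodic if the component is closed. Since $\gamma'\perp\nabla u$, we have $|(p\circ\gamma)'|\leq\Xi$.

We claim that whenever $|\gamma(s)-x|\leq\rho$,
\begin{equation}\label{turn}
|p(\gamma(s))|\leq10\int_{-8\rho}^{8\rho}\Xi(\gamma(s+s'))\,ds'.
\end{equation}
If not, the direction of $p$ stays within the angle $\arcsin\frac1{10}<\arctan\frac19$ of its value at $\gamma(s)$ along this piece of the curve. So does the direction of $\gamma'$. The piece then contains a $\rho$-arc with centre $\gamma(s)$, which lies in $\{u\geq b\}$. This contradicts $x\notin\F$.

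Multiply~\eqref{turn} by $\theta(\gamma(s)-x)$, integrate over $\Gamma_h$, and exchange the order of integration:
$$\int_{\Gamma_h}\theta(\cdot-x)\,|p|\,ds\leq\frac C\rho\int_{\Gamma_h\cap\{|\cdot-x|\leq9\rho\}}\Xi\,ds.$$
Now multiply by $\psi(h)$ and integrate in $h$. Sard's theorem and the coarea formula in the slice give $m(x)\leq C\rho[\psi|p|\Xi](x)$.

(2) Write $u_i=\partial_iu$. For every $j\in\{1,\dots,d\}$, differentiation shows that
$$\partial_j(\psi|p|^2)=\sum_{i\in\alpha}\partial_i(\psi u_iu_j)+\psi\sum_{i\in\alpha}(u_iu_{ij}-u_ju_{ii}).$$
The vector $\xi=u_ie_j-u_je_i$ is perpendicular to $\nabla u$ and has length at most $|\nabla u|$. Therefore
$$|u_iu_{ij}-u_ju_{ii}|=|e_i\cdot D^2u\,\xi|\leq|\nabla u|\,\Xi.$$
The first sum is a divergence in the slice. Integrating it by parts against $\theta$ produces a term bounded by $C\rho^{-1}[\psi|\nabla u|^2]$.
\end{proof}

\section{Proof of Theorem~\ref{vanish}}\label{sec_vanish}

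Put $\lambda=\sqrt T$, and let $\varphi$ be as in Section~\ref{sec_slices}. Let $\chi:\R\to[0,1]$ be smooth with bounded derivative, and put $\psi=\chi^2$. In this section $\psi$ and $\Xi$ are evaluated on $u^\epsilon$. Define
$$I(t)=\int\varphi\psi\,(\epsilon^2+|\nabla u^\epsilon|^2)\,dx.$$
Terms written $O(\epsilon^2)$ may depend on $\chi$, $\Lambda$, $\rho$ and $T$.

\begin{lemma}\label{energy}
$\displaystyle I'\leq-\int\varphi\psi\,\Xi^2\,dx+\frac I{4T}+O(\epsilon^2)$.
\end{lemma}

\begin{proof}
We compute on the graph $M_t$ of $u^\epsilon/\epsilon$, which moves by mean curvature. Let $\nu$ be its upward unit normal, $A$ its second fundamental form and $\mu$ its area measure. Put $v=(\epsilon^2+|\nabla u^\epsilon|^2)^{1/2}$, so that $v\,dx=\epsilon\,d\mu$. The function $v/\epsilon$ is the gradient function of~\cite{EH1}, and so along the normal motion
$$(\partial_t-\Delta_M)v=-|A|^2v-2v^{-1}|\nabla^Mv|^2,\qquad\partial_t\,d\mu=-H^2d\mu.$$
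Define $\eta(x,z)=\varphi(x)^{1/2}\chi(\epsilon z)$ on $\R^{d+1}$. Then $I=\epsilon\int v\eta^2\,d\mu$. Integration by parts and Young's inequality give
\begin{align*}
I'&=\epsilon\int\Big(-2\eta\,\nabla^M\eta\cdot\nabla^Mv+2v\eta\,D\eta\cdot\vec H-\big(|A|^2v+2v^{-1}|\nabla^Mv|^2+H^2v\big)\eta^2\Big)d\mu\\
&\leq\int\Big(v^2|D\eta|^2-\big(v^2|A|^2+|\nabla^Mv|^2\big)\eta^2\Big)dx.
\end{align*}
For the first term we have $|D\eta|^2\leq\eta^2/(4T)+\epsilon^2\varphi\sup|\chi'|^2$.

For the second, let $\xi\perp\nabla u^\epsilon$ be a unit vector. Then $(\xi,0)$ is a unit tangent vector to $M_t$. The derivative of $v\nu=(-\nabla u^\epsilon,\epsilon)$ in this direction is $(-D^2u^\epsilon\xi,0)$. Since derivatives of $\nu$ are perpendicular to $\nu$, it follows that $\Xi^2\leq v^2|A|^2+|\nabla^Mv|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
Suppose that $x_0,x_1\in B_\lambda$ satisfy $u(x_1,T)\leq b$ and $\delta:=u(x_0,T)-b>0$. We must bound $\delta$. Choose $\chi=0$ on $(-\infty,b+\delta/4]$ and $\chi=1$ on $[b+\delta/2,\infty)$.

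For small $\epsilon$ we have $\{u^\epsilon\geq b+\delta/4\}\subset\{u\geq b\}$ in $B_{N\lambda+10\rho}\times[0,T]$. So Theorem~\ref{poincare} applies to $u^\epsilon(\cdot,t)$, at the level $b+\delta/4$, for all $t$ in a set $\mathcal T$ of measure at least $T/2$. As $\int_{|x|\geq N\lambda}\varphi\leq C\lambda^de^{-N/2}$, it gives
$$\int\varphi\psi\,\Xi^2\geq c\rho^{-2}(I-I_*)\quad\text{for }t\in\mathcal T,\qquad I_*=C\Lambda^2\lambda^de^{-N/2}+O(\epsilon^2).$$
By Lemma~\ref{energy}, the function $J=e^{-t/4T}I$ satisfies
$$J'\leq-c\rho^{-2}\mathbf 1_{\mathcal T}\,(J-I_*)+O(\epsilon^2).$$
Also $J(0)\leq C\Lambda^2\lambda^d+O(\epsilon^2)$. Gronwall's inequality and $T=N\rho^2$ now yield
$$I(T)\leq C\Lambda^2\lambda^de^{-cN}+O(\epsilon^2).$$

Define $G(x)=\int_{-\infty}^{u^\epsilon(x,T)}\chi$. Then $|\nabla G|\leq\Lambda$ and $\int_{B_\lambda}|\nabla G|^2\leq CI(T)$. For small $\epsilon$ we have $G(x_1)=0$ and $G(x_0)\geq\delta/4$. By Morrey's inequality,
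$$\frac\delta4\leq C\lambda^{1/2}\|\nabla G\|_{L^{2d}(B_\lambda)}\leq C\lambda^{1/2}\big(\Lambda^{2d-2}I(T)\big)^{1/(2d)}.$$
Letting $\epsilon\to0$ gives $\delta\leq C\Lambda\lambda e^{-cN}$, with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{periodic}]
Take $\rho=1/\sigma$, so that the grid consists of unit cubes, and let $T\geq\rho^2$. Fix $b$ and $\delta>0$, and put $E^+_t=\{u(\cdot,t)\geq b\}$ and $E^-_t=\{u(\cdot,t)\leq b-\delta\}$.

These two sets cannot both contain $\rho$-arcs in the same plane parallel to $\Pi_\alpha$. Indeed, a quarter turn and an integer translation in $\Pi_\alpha$ preserve both $u$ and the plane. Using them we could place the centres within distance $1\leq\rho$, with the lines spanned by the two directions meeting at an angle of at least $\pi/4$. The arcs would then cross.

So one of the sets $\F_\alpha(E^\pm_t,\rho)$ fills at most half of each unit cube, and by cubic symmetry the same sign works for every $\alpha$. Hence for one of the signs, $E_t^\pm$ is $\rho$-rough in every ball for at least half of the times in $[0,T]$. Apply Theorem~\ref{vanish} to $u$ or to $-u$ accordingly. The ball $B_{\sqrt T}$ contains a period cell, so with $\omega=C\Lambda\sqrt Te^{-cT/\rho^2}$ we find that
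$$\max u(\cdot,T)\leq b+\omega\qquad\text{or}\qquad\min u(\cdot,T)\geq b-\delta-\omega.$$
Take $b$ to be the midpoint of the range of $u(\cdot,T)$, and let $\delta\to0$. This shows that the oscillation is at most $2\omega$. Since $\max u$ does not increase and $\min u$ does not decrease, the result follows.
\end{proof}

\section{Arcs are rare at positive levels}\label{sec_rare}

Let $L$ be a positive integer. Extend the restriction of $W$ to $[-L/2,L/2)^d$ periodically, and let $f^L$ be its convolution with $q$. This is a smooth $L\Z^d$-periodic field. Its law is invariant under all translations, under the symmetries of the cube, and under $f^L\mapsto-f^L$. In this section $u$ is the solution of~\eqref{lse} with
$$u(\cdot,0)=\tanh f^L.$$
The law of $u(\cdot,t)$ has the same invariances. Put
$$Q_z=z+[0,1)^d,\qquad C_0=\sup_x\sum_{z\in\Z^d}\|q(x-\cdot)\|_{L^2(Q_z)}<\infty.$$

\begin{theorem}\label{rare}
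Let $0<b\leq1$ and $2\leq\rho<L/2$. For all $x$, $t$ and $\alpha$,
$$\PP\big(x\in\F_\alpha(\{u(\cdot,t)\geq b\},\rho)\big)\leq32\exp\Big(-\frac{b^{3/2}\sqrt{\log\rho}}{3C_0}\Big).$$
\end{theorem}

We use the following exponential form of Talagrand's inequality. Inequalities of this type are known; compare~\cite{Tan,MRV}. We include a proof of the version we need.

\begin{lemma}\label{conc}
Let $\Phi$ be a functional on smooth $L\Z^d$-periodic functions that takes values in $[-1,1]$ and is $1$-Lipschitz for the supremum norm. Let $Z$ be a set of $n\geq2$ integer vectors, distinct modulo $L$, and put $F=n^{-1}\sum_{z\in Z}\Phi(f^L(\cdot+z))$. Then for $0<b\leq1$
$$\PP(F\geq\E F+b)\leq2\exp\Big(-\frac{b^{3/2}\sqrt{\log n}}{3C_0}\Big).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{rare}]
For a unit vector $e\in\Pi_\alpha$ consider the square
$$S(y,e)=\{y+se+s'e^\perp:|s|,|s'|\leq4\rho\}.$$
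For a continuous function $w$ define the crossing level
$$\ell_{y,e}(w)=\sup_\gamma\min_\gamma w,$$
where $\gamma$ ranges over the paths in $S(y,e)$ that join the sides $s=\pm4\rho$. A crossing in direction $e$ meets every crossing in direction $e^\perp$. Hence $\ell_{y,e}(w)+\ell_{y,e^\perp}(-w)\leq0$. For $w=u(\cdot,t)$ the two terms have the same law, by a change of sign and a quarter turn about $y$. Therefore
$$\E\,\ell_{y,e}(u(\cdot,t))\leq0.$$

Let $Z$ be the set of integer vectors in $\Pi_\alpha$ of length at most $\rho$. They are distinct modulo $L$, and there are at least $\rho$ of them. Let $F_e$ be the average of $\ell_{x+z,e}(u(\cdot,t))$ over $z\in Z$. The solution operator is a contraction and commutes with translations, so $F_e$ has the form required in Lemma~\ref{conc}. Since $\E F_e\leq0$,
\begin{equation}\label{Fe}
\PP(F_e\geq b)\leq2\exp\Big(-\frac{b^{3/2}\sqrt{\log\rho}}{3C_0}\Big).
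\end{equation}

Fix $16$ equally spaced directions in $\Pi_\alpha$. Suppose that $\{u(\cdot,t)\geq b\}$ contains a $\rho$-arc in $x+\Pi_\alpha$ with centre within $\rho$ of $x$. Let $e$ be the fixed direction closest to that of the arc. Over the direction $e$ the arc is a graph with slope at most $\tan(\frac\pi{16}+\arctan\frac19)<\frac13$, and it extends at least $6\rho$ to each side of its centre. For every $z\in Z$ the centre is within $2\rho$ of $x+z$, and so the arc contains a crossing of $S(x+z,e)$. Thus $F_e\geq b$. Summing~\eqref{Fe} over the $16$ directions proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conc}]
Regard $\Phi=\Phi(f^L)$ as a functional of the white noise on the torus $\R^d/L\Z^d$. Sums over $z$ below run over the unit cubes of this torus. Adding $h\in L^2$ to the noise changes $f^L$, and hence $\Phi$ and $F$, by at most $C_0\max_z\|h\|_{L^2(Q_z)}$. So both have Malliavin derivatives, which are given almost surely by directional differentiation~\cite[Section 5.11]{Bo}. By duality,
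$$\sum_z\|D\Phi\|_{L^2(Q_z)}\leq C_0,\qquad\sum_zg_z\leq C_0,\qquad\text{where }g_z=\|DF\|_{L^2(Q_z)}.$$
The averaging makes each single influence small. By stationarity, $\E g_z$ is at most the average of $\E\|D\Phi\|_{L^2(Q)}$ over $n$ distinct cubes $Q$. Thus $\E g_z\leq C_0/n$.

Let $P_s$ be the Ornstein-Uhlenbeck semigroup. We use the covariance formula and Nelson's hypercontractive inequality~\cite[Chapter 2]{NP}:
$$\operatorname{Cov}(F,G)=\int_0^\infty e^{-s}\,\E\langle DG,P_sDF\rangle\,ds,\qquad\|P_{s/2}g\|_2\leq\|g\|_r\quad\text{for }r=1+e^{-s}.$$
Put $Y_s=\sum_zg_zP_sg_z$. Then $\langle DF,P_sDF\rangle\leq Y_s\leq C_0^2$. With $\tau=2/r-1=\tanh(s/2)$ we also have
$$\E Y_s=\sum_z\|P_{s/2}g_z\|_2^2\leq\sum_z\big(C_0^{r-1}\E g_z\big)^{2/r}=\sum_zC_0\,\E g_z\Big(\frac{\E g_z}{C_0}\Big)^\tau\leq C_0^2n^{-\tau}.$$

For $\kappa\geq0$ let $G=e^{\kappa(F-\E F)}$ and $M(\kappa)=\E G$. Then $M\geq1$ and $G\leq e^{2\kappa}$, so that
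$$\E[GY_s]\leq C_0^2M\min\{1,e^{2\kappa}n^{-\tau}\}.$$
Since $M'=\operatorname{Cov}(F,G)$, $DG=\kappa G\,DF$ and $e^{-s}ds\leq2\,d\tau$, it follows that
$$\frac{M'(\kappa)}{M(\kappa)}\leq2C_0^2\kappa\int_0^\infty\min\{1,e^{2\kappa}n^{-\tau}\}\,d\tau=\frac{2C_0^2\kappa(2\kappa+1)}{\log n}.$$
Hence $\log M(\kappa)\leq C_0^2(\frac43\kappa^3+\kappa^2)/\log n$. Take $\kappa=\sqrt{b\log n}/(2C_0)$. Markov's inequality gives
$$\PP(F\geq\E F+b)\leq e^{-\kappa b}M(\kappa)\leq\exp\Big(\frac b4-\frac{b^{3/2}\sqrt{\log n}}{3C_0}\Big).\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

\begin{proof}
Constants may now depend on $d$, $q$ and $a$. Write $K=K^a$ and $b=\frac14\tanh a$. It suffices to prove~\eqref{rate} at a large time $T$. Put $R=T^4$ and $L=\lceil8R\rceil$, and let $u$ be the periodic solution of Section~\ref{sec_rare}.

\medskip
\emph{Step 1: comparison with the periodic field.} Let $\mathcal A$ be the event that
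$$\sup_{\R^d}|\nabla f^L|\leq T\qquad\text{and}\qquad\sup_{B_{R+1}}|f-f^L|\leq b.$$
Each derivative of $f^L$ has variance bounded uniformly in $L$. Since $q$ is a Schwartz function, each derivative of $f-f^L$ has variance $O(L^{-k})$ on $B_{L/4}$, for every $k$. The Sobolev inequality on unit cubes, Gaussian moment bounds and a union bound over $O(L^d)$ cubes give $\PP(\mathcal A^c)\leq C/T$.

On $\mathcal A$ the function $u(\cdot,0)$ is $T$-Lipschitz, and it is at least $3b$ on $K\cap B_{R+1}$. The function $w=\max\{-1,\,3b+Tu^K\}$ is a solution, equals $3b$ on $K_t$, and satisfies $w(\cdot,0)\leq u(\cdot,0)$ on $B_R$. Lemma~\ref{local}, with $\Lambda=T$ and $\delta=b/2$, gives
$$w(\cdot,T)-u(\cdot,T)\leq\frac b2+CT^{-1/3}<b\qquad\text{on }B_{\sqrt T}.$$
Thus on $\mathcal A$
\begin{equation}\label{above}
u(\cdot,T)>2b\qquad\text{on }K_T\cap B_{\sqrt T}.
\end{equation}

\emph{Step 2: the periodic solution is small.} Let $N=C_2\log T$, with $C_2$ so large that the error term in Theorem~\ref{vanish} is at most $b$ when $\Lambda=T$ and $T$ is large. Put $\rho=\sqrt{T/N}$, and let $\pi_T\leq Ce^{-c\sqrt{\log T}}$ be the bound in Theorem~\ref{rare}.

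Fix a time $t$, a cube $Q$ of the grid and a pair $\alpha$. By Markov's inequality, $\F_\alpha(\{u(\cdot,t)\geq b\},\rho)$ fills more than half of $Q$ with probability at most $2\pi_T$. At most $CN^{3d/2}$ cubes meet $B_{N\sqrt T}$. So $\{u(\cdot,t)\geq b\}$ fails to be $\rho$-rough in that ball with probability at most $CN^{3d/2}\pi_T$. Integrate over $t\in[0,T]$ and use Markov's inequality again. This shows that the roughness hypothesis of Theorem~\ref{vanish} fails with probability at most $CN^{3d/2}\pi_T$.

If $u(\cdot,T)>b$ throughout $B_{\sqrt T}$, then $\{u(\cdot,T)\geq b\}$ contains straight $\rho$-arcs centred at the origin, because $7\rho<\sqrt T$. This has probability at most $\pi_T$. Therefore, outside an event of probability
$$C/T+CN^{3d/2}\pi_T\leq Ce^{-c\sqrt{\log T}},$$
the event $\mathcal A$ occurs and Theorem~\ref{vanish} gives $u(\cdot,T)\leq2b$ on $B_{\sqrt T}$. Together with~\eqref{above} this forces $K_T\cap B_{\sqrt T}=\emptyset$, which proves~\eqref{rate}.

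\medskip
\emph{Step 3: the almost sure statements.} Now let $R$ be any fixed positive integer, and put $R_1^2=2R^2+2(d-1)$ and $t_k=2^k$. The ball of radius $R_1\sqrt{t_k}$ is covered by a bounded number of balls of radius $\sqrt{t_k}$. By stationarity and~\eqref{rate}, $K_{t_k}$ meets it with probability at most $Ce^{-c\sqrt k}$. This is summable, so almost surely it happens for only finitely many $k$. When it does not happen, comparison with a shrinking sphere shows that $K_t\cap B_{R\sqrt t}=\emptyset$ for all $t\in[t_k,2t_k]$.

The set $\{f\leq-a\}$ has the same law as $K^a$, so its flow also eventually avoids $B_{R\sqrt t}$. By Lemma~\ref{cover}, $K_t^{-a}$ then contains this ball. Finally, $K^0$ and $\{f\leq0\}$ have the same law and their flows cover $\R^d$. Hence $\PP(x\in K^0_t)\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{instant}]
Let $D\subset B_r$ and $\tau>0$. The flow of $\epsilon K^a\cap D$ stays in $B_r$. At time $\tau$ it is therefore contained in
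$$\epsilon\big(K^a_{t}\cap B_{r/\epsilon}\big),\qquad t=\tau/\epsilon^2.$$
Since $r/\epsilon=(r/\sqrt\tau)\sqrt t$, Theorem~\ref{main} shows that almost surely this set is empty for every $\tau>0$ and all sufficiently small $\epsilon$.
\end{proof}

\end{document}
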